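\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=\textit{\roman*.)},nosep}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\hatA}{\widehat{A}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hol}{Hol}

\title{Convergence of Star Products on Affine Varieties}
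\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove a general convergence theorem in deformation quantization,
  together with a converse. Consider a filtered star product on an
  affine variety, smooth or not, whose commutators lower the degree by
  $k \ge 1$. After an explicit equivalence transformation it is
  continuous in the $\Sym_R$-topology for all $R \ge 1/k$, and on the
  completion it converges for every complex value of the deformation
  parameter. This applies to cotangent bundles, duals of Lie algebroids,
  conical symplectic singularities, and semisimple and nilpotent
  coadjoint orbits. Conversely, in the graded case a convergent star
  product which is natural, or in which the powers of the coordinates
  have their classical growth, has a Poisson bracket of degree at most
  $-1/R$. On a vector space this leaves only the affine Poisson
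  structures. Finally, no noncommutative star product with continuous
  cochains, local or not, converges on all smooth functions.
\end{abstract}

\tableofcontents

\section{Introduction}

A star product in the sense of \cite{BFFLS} is a formal power series
$f \star g = \sum_n z^n C_n(f,g)$, and by \cite{K03} every Poisson
manifold has one. To give $z$ the value $\mathrm{i}\hbar$, one has to
find an algebra of functions on which the series converges. A successful
strategy is to start with polynomials, where the series often
terminates, and to complete them in a topology for which the product is
continuous.

For constant Poisson structures this was done in \cite{OMMY,W14}. The
topology is the $\Sym_R$-topology, which weights the homogeneous part of
degree $n$ by $n!^R$, and one needs $R \ge 1/2$. Esposito, Stapor and
Waldmann \cite{ESW} treated the Gutt star product of a linear Poisson
structure, where one needs $R \ge 1$. Later examples include cotangent
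bundles of Lie groups \cite{HRW}, semisimple coadjoint orbits
\cite{Schmitt}, and several nonlinear polynomial brackets \cite{BS}.
These results rest on explicit formulas for the products in question.
The survey \cite{W19} asks for a general framework, and the recent paper
\cite{Heins} notes that there is still no general theory.

Here we determine, in finite dimensions, how far this strategy reaches
in the $\Sym_R$-topology. No formula for the product is needed. What
matters is the amount by which commutators lower the degree.

All algebras are complex and unital. By a \emph{filtered affine algebra}
we mean a commutative algebra $A \ne 0$ with an exhaustive algebra
filtration $F_0 \subseteq F_1 \subseteq \cdots$ such that $\gr A$ is
finitely generated. We put $F_a = 0$ for $a < 0$. The space $F_0$ may be
infinite-dimensional, and $A$ may be singular or non-reduced. A graded
algebra is filtered by $F_a = A_0 \oplus \cdots \oplus A_a$. Every
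filtered affine algebra has an $\Sym_R$-topology for $R \ge 0$, see
Definition~\ref{def:topology}, and we write $\hatA_R$ for the
completion. If $A$ is the coordinate ring of a cone, then $\hatA_R$
consists of the holomorphic functions of order at most $1/R$ and minimal
type. For $R = 0$ it consists of all holomorphic functions.

\begin{definition}[Filtered star product]
  \label{def:filtered}
  A star product on $A$ is called filtered of depth $k \ge 1$ if for all
  $f \in F_a$ and $g \in F_b$
  \begin{equation}
    \label{eq:filtered}
    f \star g - fg \in z F_{a+b-1}[z]
    \quad \text{and} \quad
    f \star g - g \star f \in F_{a+b-k}[z].
  \end{equation}
  A filtered equivalence is a $\CC[z]$-linear map
  $\Phi\colon A[z] \to A[z]$ with $\Phi(1) = 1$ and
  $\Phi(f) - f \in z F_{a-1}[z]$ for all $f \in F_a$.
\end{definition}

For $k = 1$ the second condition follows from the first. The Gutt star
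product has depth $1$ and the Weyl--Moyal product has depth $2$.

We call a star product on $\hatA_R$ \emph{convergent} if there is a
$\rho > 0$ such that every continuous seminorm $p$ admits a continuous
seminorm $q$ with
\begin{equation}
  \label{eq:convergent}
  \sum_{n=0}^\infty \rho^n p\big(C_n(f,g)\big) \le q(f) q(g)
  \quad \text{for all } f, g \in \hatA_R.
\end{equation}
One then has a continuous associative product $\star_z$ for each
$|z| \le \rho$, and thus a holomorphic deformation as in \cite{PS}. We
call the star product \emph{entire} if this holds for every $\rho$.

\begin{maintheorem}
  \label{main:existence}
  Let $\star$ be a filtered star product of depth $k$ on a filtered
  affine algebra $A$. There is a filtered equivalence $\Phi$ such that
  $f * g = \Phi^{-1}(\Phi f \star \Phi g)$ has the following properties
  for every $R \ge 1/k$.
  \begin{enumerate}
  \item For each $z \in \CC$ the product $*_z$ is continuous in the
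    $\Sym_R$-topology. It makes $\hatA_R$ a nuclear Fr\'echet algebra.
  \item The star product $*$ is entire on $\hatA_R$.
  \item Homomorphisms between such star products which respect the
    filtrations become continuous, with entire dependence on $z$. In
    particular, the completed algebras do not depend on the choices made
    in the construction of $\Phi$.
  \end{enumerate}
\end{maintheorem}

For the converse, let $A$ be graded with homogeneous generators $x_i$ of
degrees $d_i$. A star product on $\hatA_R$ is \emph{natural} \cite{GR} if
$C_n$ is a differential operator of order at most $n$ in each argument.
The products of Kontsevich and Fedosov are natural. We call a convergent
star product \emph{regular} if there are $\hatA_R$-valued functions
$y_i(z)$, holomorphic near $|z| \le \rho$ and with $y_i(0) = x_i$, such
that every continuous seminorm $p$ admits a constant $C$ with
\begin{equation}
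  \label{eq:regular}
  \sup_{|z| \le \rho} p\big(y_i(z)^{\star_z n}\big) \le C^n n!^{R d_i}
  \quad \text{for all } n \ge 1.
\end{equation}
This is the growth of the undeformed powers $x_i^n$. The products of
\cite{W14,ESW} and those of Main Theorem~\ref{main:existence} are
regular. Neither condition refers to a filtration of the product, and a
regular star product need not be local.

\begin{maintheorem}
  \label{main:converse}
  Let $A$ be a reduced graded affine algebra and $R \ge 0$. Let $\star$
  be a convergent star product on $\hatA_R$ which is regular or natural,
  and let $\{\cdot,\cdot\}$ be its Poisson bracket.
  \begin{enumerate}
  \item If $R > 0$, then for $f \in A_a$ and $g \in A_b$ all homogeneous
    components of $\{f,g\}$ of degree greater than $a + b - 1/R$ vanish.
  \item If $R = 0$, then the bracket is zero.
  \end{enumerate}
\end{maintheorem}

On smooth varieties the two theorems combine to a necessary and
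sufficient condition on the Poisson structure, see
Theorem~\ref{thm:criterion}. On a vector space with its usual grading,
the bracket has to be zero for $R < 1/2$, constant for $R < 1$, and
affine for every $R$. Thus, within these two classes, no change of
ordering improves the bounds of \cite{W14,ESW}, and no value of $R$
admits a quadratic bracket.

For smooth functions we need no hypothesis of this kind.

\begin{maintheorem}
  \label{main:smooth}
  Let $M$ be a smooth manifold and $\star$ a noncommutative star product
  on $\mathscr{C}^\infty(M)$ whose cochains are continuous bilinear maps.
  Then the pairs $(f,g)$ for which $f \star g$ converges in
  $\mathscr{C}^\infty(M)$ at some $z \ne 0$ form a meagre set.
\end{maintheorem}

\begin{remark}
  The closest general result is \cite[Thm.~3.14]{BS}. It concerns star
  products on affine space obtained by reordering monomials. The proof
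  counts the reordering steps, and leads to a much finer topology than
  ours and hence to a much smaller completion. On the other hand it
  allows certain quadratic brackets. Standard monomials were used to
  define algebraic star products on orbits in \cite{FL}. Polyradii
  adapted to a monomial order go back to the division theorem of Grauert
  and Hironaka, see \cite{Galligo}, and \cite{HN} for differential
  operators. Our additional ingredient is a weight on unordered words
  which does not increase under any reduction step, so that the number
  of steps plays no role. The iterated commutators in
  Section~\ref{sec:converse} are borrowed from the Kleinecke--Shirokov
  theorem \cite{Kleinecke}. Failure of continuity for small $R$ was
  known for particular products \cite{OMMY,ESW}. A related negative
  result for the quantum polydisk and ball is in \cite{Pirkovskii}.
\end{remark}

Section~\ref{sec:prelim} introduces the topology and the equivalence
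$\Phi$. Section~\ref{sec:continuity} contains the basic estimate and the
proof of Main Theorem~\ref{main:existence}. The other two main theorems
are proved in Section~\ref{sec:converse}. Section~\ref{sec:applications}
gives the applications, including the convergent restriction to coadjoint
orbits which was proposed as a problem in \cite{ESW}.
Section~\ref{sec:outlook} describes what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The \texorpdfstring{$\Sym_R$}{SR}-Topology of a Filtered Algebra}

Let $A$ be a filtered affine algebra. Choose $x_i \in F_{d_i}$, with
$0 \le d_1 \le \cdots \le d_m$, whose classes in $\gr_{d_i} A$ generate
$\gr A$. For $\alpha \in \mathbb{N}_0^m$ put
$d(\alpha) = \sum_i d_i \alpha_i$ and $|\alpha| = \sum_i \alpha_i$.
Induction on $a$ shows that the monomials $x^\alpha$ with
$d(\alpha) \le a$ span $F_a$. If $A$ is graded, we always take the $x_i$
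homogeneous.

\begin{definition}[$\Sym_R$-topology]
  \label{def:topology}
  For $R \ge 0$ the $\Sym_R$-topology on $A$ is given by the seminorms
  \begin{equation}
    p_r(f) = \inf \Big\{ \sum_\alpha |c_\alpha| \, r^{|\alpha|} d(\alpha)!^R
    \;\Big|\; f = \sum_\alpha c_\alpha x^\alpha \Big\},
    \qquad r \ge 1.
  \end{equation}
\end{definition}

The topology does not depend on the generators. Indeed, each member
$x_j'$ of a second system is a linear combination of monomials $x^\alpha$
with $d(\alpha) \le d_j'$. Multiplying out gives
$p_r(x'^\beta) \le r'^{|\beta|} d'(\beta)!^R$ for some $r'$, and hence
$p_r \le p'_{r'}$. For the symmetric algebra of a finite-dimensional
space we get the topology of \cite{W14,ESW}. Since
$d(\alpha) \le d_m |\alpha|$, a factor $C^{d(\alpha)}$ can always be
absorbed by enlarging $r$.

Order the exponents first by $d(\alpha)$ and then lexicographically. This
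is a monomial order $\prec$, and in particular a well-order. A Gr\"obner
basis for the ideal of relations between the $x_i$ gives finitely many
identities
\begin{equation}
  \label{eq:groebner}
  x^\gamma = \sum_{\delta \prec \gamma} c_{\gamma\delta} x^\delta,
  \qquad \gamma \in \Gamma,
\end{equation}
with finite sums. Let $B$ be the set of exponents which are not of the
form $\beta + \gamma$ with $\beta \in \mathbb{N}_0^m$ and
$\gamma \in \Gamma$. The \emph{standard monomials} $x^\alpha$ with
$\alpha \in B$ are a basis of $A$. Reduction by \eqref{eq:groebner} never
raises $d$, so those with $d(\alpha) \le a$ are a basis of $F_a$. For
$f = \sum_{\alpha \in B} f_\alpha x^\alpha \in A$ and
$h = \sum_n z^n h_n \in A[z]$ we put
\begin{equation}
  \|f\|_r = \sum_{\alpha \in B} |f_\alpha| \, r^{|\alpha|} d(\alpha)!^R
  \quad \text{and} \quad
  \|h\|_{r,\rho} = \sum_n \rho^n \|h_n\|_r.
\end{equation}
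Finally, we fix $\omega \in \mathbb{R}_{>0}^m$ with
\begin{equation}
  \label{eq:omega}
  \omega \cdot \delta < \omega \cdot \gamma
  \quad \text{whenever } c_{\gamma\delta} \ne 0.
\end{equation}
One can take $\omega_i = \Lambda^m d_i + \Lambda^{m-i}$ with $\Lambda$
large.

\subsection{Filtered Star Products}

A star product on a commutative algebra $A$ is an associative
$\CC[[z]]$-bilinear product $f \star g = \sum_n z^n C_n(f,g)$ on $A[[z]]$
with unit $1$ and $C_0(f,g) = fg$. Its Poisson bracket is
$\{f,g\} = C_1(f,g) - C_1(g,f)$. A filtered star product restricts to
$A[z]$. If $\Phi$ is a filtered equivalence, then $\Phi - \mathrm{id}$ is
locally nilpotent. Hence $\Phi$ is invertible and $\Phi^{-1}$ is again a
filtered equivalence.

Filtered star products usually arise in the following way.

\begin{lemma}
  \label{lem:splitting}
  Let $\UU$ be a $\CC[z]$-algebra with an exhaustive algebra filtration
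  $\UU_0 \subseteq \UU_1 \subseteq \cdots$ by $\CC[z]$-submodules.
  Suppose that $[\UU_a,\UU_b] \subseteq \UU_{a+b-k}$ and that
  $\gr \UU \cong Q[z]$ as graded $\CC[z]$-algebras, where $Q$ is a graded
  affine algebra. Then $A = \UU/z\UU$ is a filtered affine algebra, and
  $\UU \cong (A[z],\star)$ for a filtered star product of depth $k$.
\end{lemma}
\begin{proof}
  Choose linear lifts $Q_a \to \UU_a$ which send $1$ to $1$. They extend
  to an isomorphism $Q[z] \to \UU$ of filtered $\CC[z]$-modules. Under
  it, the product of $f \in Q_a$ and $g \in Q_b$ is their product in $Q$
  plus a polynomial in $z$ with coefficients of degree less than $a+b$.
  Setting $z = 0$ identifies $A$ with $Q$ as a filtered vector space,
  with $\gr A = Q$, and \eqref{eq:filtered} follows.
\end{proof}

In this lemma, and whenever we use it, $\UU/z\UU$ is assumed to be
commutative.

\subsection{A Presentation of the Star Product}

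Fix a filtered star product $\star$ of depth $k$. Let $T$ be the free
algebra on letters $X_1, \ldots, X_m$. A word $w$ has a length $|w|$, a
vector $e(w) \in \mathbb{N}_0^m$ which counts its letters, and a degree
$d(w) = d(e(w))$. We write $X^\alpha$ for the ordered word
$X_1^{\alpha_1} \cdots X_m^{\alpha_m}$. Let
$\mu\colon T[z] \to (A[z],\star)$ be the homomorphism of
$\CC[z]$-algebras with $\mu(X_i) = x_i$. We define
\begin{equation}
  \label{eq:Phi}
  \Phi(x^\alpha) = \mu(X^\alpha) \quad \text{for } \alpha \in B,
  \qquad \text{and} \qquad
  \nu = \Phi^{-1} \circ \mu.
\end{equation}
By \eqref{eq:filtered} we have
$\mu(w) - x^{e(w)} \in zF_{d(w)-1}[z]$ for every word $w$. Thus $\Phi$ is
a filtered equivalence, and $\nu(w) \in F_{d(w)}[z]$. We write $\equiv$
for congruence modulo the two-sided ideal $\ker \mu = \ker \nu$.

\begin{lemma}
  \label{lem:relations}
  There are relations
  \begin{align}
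    X_j X_i &\equiv X_i X_j + E_{ij} && (i < j), \label{eq:swap} \\
    X^\gamma &\equiv \sum_{\delta \prec \gamma} c_{\gamma\delta} X^\delta + E_\gamma
    && (\gamma \in \Gamma), \label{eq:divide}
  \end{align}
  where $E_{ij}$ and $E_\gamma$ are $\CC[z]$-linear combinations of words
  of degree at most $d_i + d_j - k$ and $d(\gamma) - 1$, respectively. In
  particular, $E_{ij} = 0$ if $d_j = 0$.
\end{lemma}
\begin{proof}
  By \eqref{eq:filtered} and \eqref{eq:groebner}, the map $\mu$ sends
  $X_jX_i - X_iX_j$ into $F_{d_i+d_j-k}[z]$ and
  $X^\gamma - \sum_\delta c_{\gamma\delta}X^\delta$ into
  $F_{d(\gamma)-1}[z]$. Moreover, $F_a[z] = \Phi(F_a[z])$ is spanned over
  $\CC[z]$ by the $\mu(X^\alpha)$ with $\alpha \in B$ and
  $d(\alpha) \le a$.
\end{proof}

\section{The Continuity of \texorpdfstring{$*_z$}{the Star Product}}
\label{sec:continuity}

To compute $\nu(w)$ one applies \eqref{eq:swap} and \eqref{eq:divide}
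until only standard monomials remain. For a word of degree $D$, each use
of \eqref{eq:swap} produces an error of relative size
$O(D^{-kR}) = O(1/D)$. We pay for it with a factor $\E^{1/D}$ attached to
the inversion which has just been removed.

\subsection{An Estimate for Words}

For $w = X_{i_1} \cdots X_{i_\ell}$ we count each inversion with the
degree of its left letter:
\begin{equation}
  J(w) = \sum_{p < q, \; i_p > i_q} d_{i_p}.
\end{equation}
The inversions with a given right letter contribute at most $d(w)$, so
$J(w) \le |w| \, d(w)$. Fix $L \ge 1$ such that $|v| + d(v) \le L$ for
each of the finitely many words $v$ which occur in \eqref{eq:swap} or
\eqref{eq:divide}.

\begin{lemma}
  \label{lem:inversions}
  Let $D \ge 1$, and let $v$ be a word with $|v| + d(v) \le L$.
  \begin{enumerate}
  \item If $a, u, b$ are words with $d(aub) \le D$ and $d(v) \le d(u)$,
    then $J(avb) \le J(aub) + LD$.
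  \item If $d(X^\beta v) \le D$, then $J(X^\beta v) \le LD$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The inversions with right letter in $v$ contribute at most $|v|D$. In
  the second part there are no others. In the first part, the inversions
  with both letters outside $v$ also occur in $aub$. There remain those
  with left letter in $v$ and right letter in $b$. The word $b$ has at
  most $D$ letters of positive degree, and together they contribute at
  most $d(v)D$. A letter of degree zero has a smaller index than every
  letter of positive degree. So each such letter in $b$ contributes
  exactly $d(v)$, while its inversions with $u$ contribute
  $d(u) \ge d(v)$ to $J(aub)$.
\end{proof}

\begin{proposition}
  \label{prop:words}
  Let $R \ge 1/k$. For all $r, \rho \ge 1$ there is an $r' \ge 1$ such
  that for every word $w$
  \begin{equation}
    \label{eq:words}
    \|\nu(w)\|_{r,\rho} \le r'^{|w|} d(w)!^R.
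  \end{equation}
  For the undeformed product this holds for every $R \ge 0$.
\end{proposition}
\begin{proof}
  Let $t, s \ge 1$ be parameters, to be chosen independently of the
  integer $D \ge 1$. For words of degree at most $D$ put
  \begin{equation}
    M(w) = t^{\omega \cdot e(w)} (sD^R)^{d(w)}
    \quad \text{and} \quad
    W(w) = M(w) \, \E^{J(w)/D}.
  \end{equation}
  The weight $M$ is multiplicative and depends only on $e(w)$. We extend
  both weights to $\CC[z]$-linear combinations of words by
  $M(\sum c_{n,w} z^n w) = \sum |c_{n,w}| \rho^n M(w)$, and likewise for
  $W$. We also regard $M$ as a norm on $F_D[z]$, by identifying
  $x^\alpha$ with $X^\alpha$ for $\alpha \in B$.

  By \eqref{eq:omega} we can first choose $t$ so large that
  \begin{equation}
    \label{eq:choicet}
    t^{\omega_i} \ge r \quad \text{for all } i,
    \qquad
    \E^L \sum_\delta |c_{\gamma\delta}| \, t^{\omega \cdot (\delta - \gamma)}
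    \le \frac12 \quad \text{for all } \gamma \in \Gamma.
  \end{equation}
  We have $sD^R \ge s$, and $kR \ge 1$ gives $(sD^R)^k \ge sD$. By
  Lemma~\ref{lem:relations} there is therefore a constant $K$, depending
  on $t$ and $\rho$ but not on $s$ or $D$, such that with
  $\epsilon = K/s$
  \begin{equation}
    \label{eq:errors}
    M(E_{ij}) \le \frac{\epsilon}{D} M(X_jX_i)
    \quad \text{and} \quad
    M(E_\gamma) \le \epsilon M(X^\gamma).
  \end{equation}
  This is the only use of $kR \ge 1$. For the undeformed product we can
  take all $E_{ij}$ and $E_\gamma$ to be zero. Now choose $s$ so large
  that
  \begin{equation}
    \label{eq:choices}
    (L+1) \E^{2L} \epsilon \le \frac12.
  \end{equation}

  We claim that
  \begin{equation}
    \label{eq:claim}
    M(\nu(w)) \le W(w) \quad \text{whenever } d(w) \le D.
  \end{equation}
  Call $w'$ smaller than $w$ if $e(w') \prec e(w)$, or if $e(w') = e(w)$
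  and $w'$ has fewer inversions. This relation is well-founded. If
  $w = X^\alpha$ with $\alpha \in B$, then \eqref{eq:claim} is an
  equality. For any other $w$ we shall find a $\CC[z]$-linear combination
  $P$ of smaller words with $w \equiv P$ and $W(P) \le W(w)$. Induction
  then gives $M(\nu(w)) = M(\nu(P)) \le W(P) \le W(w)$.

  \emph{First case: $w$ is not ordered.} Write $w = aX_jX_ib$ with
  $i < j$ and put
  \[
    P = aX_iX_jb + aE_{ij}b.
  \]
  All words in $P$ are smaller than $w$, and
  $J(aX_iX_jb) = J(w) - d_j$. If $d_j = 0$, then $E_{ij} = 0$ and
  $W(P) = W(w)$. Otherwise Lemma~\ref{lem:inversions} and
  \eqref{eq:errors} give
  \begin{equation}
    \label{eq:onestep}
    W(aE_{ij}b) \le \frac{\E^L \epsilon}{D} W(w).
  \end{equation}
  Since $\E^{-y} \le 1 - y/2$ on $[0,1]$, we get from \eqref{eq:choices}
  \[
    W(P) \le \Big( \E^{-1/D} + \frac{1}{2D} \Big) W(w) \le W(w).
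  \]

  \emph{Second case: $w = X^{\beta+\gamma}$ with $\gamma \in \Gamma$.}
  Here $W(w) = M(w)$. Sort the word $X^\beta X^\gamma$ into $w$ by
  transpositions as in the first case. Initially $J \le LD$, by
  Lemma~\ref{lem:inversions}. No step increases $J$, and each step with a
  nonzero error term lowers it by at least $1$. So there are at most $LD$
  error terms, and by \eqref{eq:onestep} each has $W$-weight at most
  $\E^{2L} \epsilon M(w)/D$. Their sum $E'$ consists of words of degree
  less than $d(w)$ and satisfies
  \[
    X^\beta X^\gamma \equiv w + E',
    \qquad W(E') \le L \E^{2L} \epsilon M(w).
  \]
  By \eqref{eq:divide} we have $w \equiv P$ for
  \[
    P = \sum_{\delta \prec \gamma} c_{\gamma\delta} X^\beta X^\delta
    + X^\beta E_\gamma - E'.
  \]
  Every word $w'$ in $P$ has $e(w') \prec \beta + \gamma$. We use the
  second part of Lemma~\ref{lem:inversions}, the inequality
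  $d(\delta) \le d(\gamma)$, and \eqref{eq:choicet}--\eqref{eq:choices}
  to obtain
  \[
    W(P) \le \Big( \frac12 + \E^L \epsilon + L \E^{2L} \epsilon \Big) M(w)
    \le W(w).
  \]
  This proves \eqref{eq:claim}.

  Given a word $w$, take $D = \max(d(w),1)$. For $d(\alpha) \le D$ we
  have $d(\alpha)! \le D^{d(\alpha)}$, and hence
  $r^{|\alpha|} d(\alpha)!^R \le M(X^\alpha)$. With $J(w) \le |w|D$ and
  $D^{d(w)} \le \E^{d(w)} d(w)!$ this gives
  \[
    \|\nu(w)\|_{r,\rho} \le M(\nu(w)) \le W(w)
    \le \E^{|w|} \, t^{\omega \cdot e(w)} (s\E^R)^{d(w)} d(w)!^R.
  \]
  Thus $r' = \E \, t^{\max_i \omega_i} (s\E^R)^{d_m}$ satisfies
  \eqref{eq:words}.
\end{proof}

\subsection{The Completion and the Dependence on the Parameter}

The undeformed case of Proposition~\ref{prop:words} describes the
completion. For reduced $A$, let $X \subseteq \CC^m$ be the corresponding
variety and $\Hol(X)$ its algebra of holomorphic functions. If $A$ is
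also graded, then $\CC^\times$ acts on $X$ by
$x_i(t\xi) = t^{d_i}x_i(\xi)$. The homogeneous components of
$f \in \Hol(X)$ are given by $f(t\xi) = \sum_{n \ge 0} t^n f_n(\xi)$.

\begin{corollary}
  \label{cor:completion}
  Let $R \ge 0$.
  \begin{enumerate}
  \item The norms $\|\cdot\|_r$ define the $\Sym_R$-topology. Hence
    $\hatA_R$ is a nuclear Fr\'echet space with the standard monomials as
    an absolute basis.
  \item If $A$ is reduced, then $\hatA_R \subseteq \hatA_0 = \Hol(X)$.
  \item If $A$ is reduced and graded, then $f \in \Hol(X)$ lies in
    $\hatA_R$ if and only if $\sum_n n!^R \sup_K |f_n| < \infty$ for
    every compact $K \subseteq X$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  For the undeformed product $\nu(X^\alpha) = x^\alpha$ for every
  $\alpha$. So \eqref{eq:words} gives $p_r \le \|\cdot\|_r \le p_{r'}$.
  Nuclearity follows from the Grothendieck--Pietsch criterion, because
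  $\sum_\alpha 2^{-|\alpha|} < \infty$. The common basis shows that
  $\hatA_R \to \hatA_0$ is injective. By definition $\hatA_0$ is the
  quotient of $\Hol(\CC^m)$ by the closure of the ideal of $X$. This
  ideal generates the analytic ideal sheaf of $X$, so the quotient is
  $\Hol(X)$ by Cartan's Theorem~B. The identification is topological by
  the open mapping theorem. For the last part, note that $\|f\|_r$ is the
  sum over $n$ of $n!^R$ times the corresponding norm of $f_n$ for
  $R = 0$.
\end{proof}

The next proposition gives the first two parts of Main
Theorem~\ref{main:existence}.

\begin{proposition}
  \label{prop:entire}
  Let $R \ge 1/k$ and $f * g = \Phi^{-1}(\Phi f \star \Phi g)$. For all
  $r, \rho \ge 1$ there is an $r''$ with
  \begin{equation}
    \label{eq:entire}
    \|f * g\|_{r,\rho} \le \|f\|_{r''} \|g\|_{r''}
    \quad \text{for all } f, g \in A.
  \end{equation}
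  Thus $*$ extends to an entire star product on $\hatA_R$. It satisfies
  \eqref{eq:regular}.
\end{proposition}
\begin{proof}
  For $\alpha, \beta \in B$ we have
  $x^\alpha * x^\beta = \nu(X^\alpha X^\beta)$. Now \eqref{eq:words} and
  $(a+b)! \le 2^{a+b} a! \, b!$ give \eqref{eq:entire} for standard
  monomials, with $r'' = 2^{Rd_m}r'$. The general case follows by
  bilinearity. So the cochains extend to $\hatA_R$ and satisfy
  \eqref{eq:convergent} for every $\rho$. Associativity extends by
  continuity. Finally, $y_i = \nu(X_i)$ is a polynomial in $z$ with
  constant term $x_i$, and $y_i^{*n} = \nu(X_i^n)$. Since
  $(nd_i)! \le d_i^{nd_i} n!^{d_i}$, estimate \eqref{eq:regular} follows
  from \eqref{eq:words}.
\end{proof}

\subsection{Functoriality and Symmetries}

\begin{proposition}
  \label{prop:functorial}
  Let $(A,\star)$ and $(A',\star')$ be filtered of depth $k$, and let
  $R \ge 1/k$. Let $\phi\colon (A[z],\star) \to (A'[z],\star')$ be a
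  homomorphism of $\CC[z]$-algebras with $\phi(F_a) \subseteq F'_a[z]$.
  For all $r, \rho \ge 1$ there is a $C \ge 1$ such that for every word
  $w$
  \begin{equation}
    \label{eq:functorial}
    \|\Phi'^{-1} \phi \mu(w)\|_{r,\rho} \le C^{|w|} d(w)!^R.
  \end{equation}
  In particular, $\|\Phi'^{-1}\phi\Phi(f)\|_{r,\rho} \le \|f\|_C$ for all
  $f \in A$.
\end{proposition}
\begin{proof}
  Write $\phi(x_i) = \mu'(P_i)$, where $P_i = \sum c_{i,n,v} z^n v$
  involves only words with $d'(v) \le d_i$. For
  $w = X_{i_1} \cdots X_{i_\ell}$ we have
  $\Phi'^{-1}\phi\mu(w) = \nu'(P_{i_1} \cdots P_{i_\ell})$, and all words
  in this product have degree at most $d(w)$. So \eqref{eq:words} for
  $A'$ gives \eqref{eq:functorial} for any
  $C \ge \max_i \sum |c_{i,n,v}| \rho^n r'^{|v|}$. For the last statement
  take $w = X^\alpha$ with $\alpha \in B$.
\end{proof}

For $\phi = \mathrm{id}$ we see that two choices of generators give
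topologically isomorphic algebras, and that the isomorphism is entire in
$z$. This completes the proof of Main Theorem~\ref{main:existence}.

\begin{remark}
  \label{rem:gutt}
  Let $\star$ be the Gutt star product on $A = \Sym(\lie{g})$, with
  $\dim \lie{g} < \infty$. Then $x^\alpha$ is the average of $\mu(w)$
  over all words with $e(w) = \alpha$. So \eqref{eq:functorial} shows that
  already $\Phi'^{-1}\phi$ is continuous. In particular $\Phi^{-1}$ is
  continuous. The estimate for iterated products in
  \cite[Sect.~3.4]{ESW} says that $\Phi$ is continuous as well. Hence our
  completed algebra is isomorphic to the one of \cite{ESW}.
\end{remark}

The monomial order breaks symmetries. On cones they can be restored.

\begin{proposition}
  \label{prop:invariant}
  Let $A$ be graded with $A_0 = \CC$. Let $\star$ be filtered of depth
  $k$, with $C_n$ homogeneous of degree $-n\ell$ for a fixed
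  $\ell \ge 1$. Suppose a compact group $G$ acts continuously on each
  $A_n$ and leaves all $C_n$ invariant. Then for each $R \ge 1/k$ there
  is a $G$-equivariant filtered equivalence which transforms $\star$ into
  a regular entire star product on $\hatA_R$.
\end{proposition}
\begin{proof}
  Take all $d_i \ge 1$, so that $\|f\|_r \le r^n \|f\|_1$ on $F_n$. Let
  $\delta_t$ act on $A_n$ by $t^n$, and enlarge $G$ by the $\delta_t$ with
  $t^\ell = 1$. The coefficient of $z^n$ in $\Phi$ has degree $-n\ell$.
  Let $\Phi(1)$ denote the operator $\Phi$ at $z = 1$ and put
  $\sigma_g = \Phi(1)^{-1} g \Phi(1)$. The $\sigma_g$ are equicontinuous,
  because the constant in Proposition~\ref{prop:functorial} is bounded on
  $G$. The $\ell^2$-versions of the norms $\|\cdot\|_r$ define the same
  topology. Averaging the square of a sufficiently large one gives a
  $\sigma$-invariant pre-Hilbert norm $h$ with
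  $C^{-1}\|f\|_1 \le h(f) \le C\|f\|_{r_0}$ for some $C$ and $r_0$.

  For $f \in A_n$ let $Uf$ be the element of $f + F_{n-1}$ which is
  $h$-orthogonal to $F_{n-1}$. Then $Ug = \sigma_g U$ and
  \[
    \|Uf\|_r \le C r^n h(Uf) \le C r^n h(f) \le C^2 r^n \|f\|_{r_0}.
  \]
  If $f = \sum_j f_j = \sum_n U b_n$ with $f_j \in A_j$ and
  $b_n \in A_n$, then $Ub_n$ is an orthogonal projection of
  $\sum_{j \ge n} f_j$. Hence
  \[
    \|b_n\|_r \le \|Ub_n\|_r \le C r^n h(Ub_n)
    \le C^2 r^n \sum_{j \ge n} \|f_j\|_{r_0}.
  \]
  So $U$ and $U^{-1}$ are continuous. As $U$ commutes with $\delta_t$ for
  $t^\ell = 1$, we have $U = \sum_n U_n$ with $U_n$ of degree $-n\ell$.
  The filtered equivalence $U(z) = \sum_n z^n U_n$ equals
  $\delta_t^{-1} U \delta_t$ for $z = t^\ell \ne 0$. Thus $U(z)^{\pm 1}$
  are equicontinuous on every circle, and by the Cauchy estimates they
  are entire. Transforming $*$ by $U(z)$ therefore preserves
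  \eqref{eq:convergent} and \eqref{eq:regular}. Finally,
  $\Phi \circ U(z)$ commutes with $G$ at $z = 1$, and hence for all $z$
  by homogeneity.
\end{proof}

\section{Necessary Conditions for Convergence}
\label{sec:converse}

Both proofs in this section use two elementary identities. The first
expresses an $n$-fold commutator by only two multiplications of $f$:
\begin{equation}
  \label{eq:ad}
  [y, [y, \ldots, [y, f]_\star \ldots ]_\star ]_\star
  = \sum_{l=0}^n (-1)^l \binom{n}{l} \, y^{\star (n-l)} \star f \star y^{\star l}.
\end{equation}
The second holds for a derivation $H$ and a function $v$ which vanishes
at the point $\eta$:
\begin{equation}
  \label{eq:derivation}
  H^n(v^n)(\eta) = n! \, \big( (Hv)(\eta) \big)^n.
\end{equation}

\subsection{The Degree of the Poisson Bracket}

For natural star products we need the following known description of the
leading symbols.

\begin{lemma}
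  \label{lem:natural}
  Let $\star$ be natural and let $u, v$ vanish at $\eta \in X$. Then
  $c_n = C_n(u^n, v^n)(\eta)$ equals $n! \, c_1^n$.
\end{lemma}
\begin{proof}
  Let $\lie{m}$ be the ideal of functions vanishing at $\eta$. Then
  $C_l(f,g)(\eta) = 0$ if $f$ or $g$ lies in $\lie{m}^{l+1}$.
  Associativity gives
  \[
    \sum_{l=0}^n C_l\big( C_{n-l}(u^{n-1}, u), v^n \big)(\eta)
    = \sum_{l=0}^n C_l\big( u^{n-1}, C_{n-l}(u, v^n) \big)(\eta).
  \]
  On the left only $l = n$ survives, and on the right only $l = n-1$.
  Since $C_1(u, \cdot)$ is a derivation, $C_1(u,v^n)$ equals
  $n c_1 v^{n-1}$ modulo $\lie{m}^n$. Thus $c_n = n c_1 c_{n-1}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:converse}]
  Fix $\xi \in X$ and indices $i, j$. Let $n \ge 1$, let
  $|t| = n^R$, and put
  \[
    \eta = t\xi, \qquad u = x_i - x_i(\eta), \qquad v = x_j - x_j(\eta).
  \]
  Below, $C$ denotes constants which do not depend on $n$ and $t$. Choose
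  $r \ge 1$ with $r \ge |x_l(\xi)|$ for all $l$. Since
  $|t|^a / a!^R = (n^a/a!)^R \le \E^{Rn}$ for all $a$, we have
  \begin{equation}
    \label{eq:evaluation}
    |f(\eta)| \le \E^{Rn} p_r(f) \quad \text{for all } f \in \hatA_R.
  \end{equation}
  For $l \le n$ we have $(ld_j)! \le (nd_j)^{ld_j}$. The binomial theorem
  therefore gives, for each fixed $r'$,
  \begin{equation}
    \label{eq:test}
    p_{r'}(v^n) \le C^n n^{Rd_jn}
    \quad \text{and likewise} \quad
    p_{r'}(u^n) \le C^n n^{Rd_in}.
  \end{equation}

  Suppose first that $\star$ is regular, and put $H = \{x_i, \cdot\}$.
  For $y = y_i(z)$ the left side of \eqref{eq:ad} is a holomorphic
  function of $z$ of the form $z^n H^n f + O(z^{n+1})$. We estimate the
  right side on $|z| = \rho$ by two applications of
  \eqref{eq:convergent} and by \eqref{eq:regular}. The Cauchy estimate
  then gives
  \[
    p_r(H^n f) \le C^n n^{Rd_in} p_{r'}(f),
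  \]
  where $r'$ does not depend on $n$. Take $f = v^n$. By
  \eqref{eq:derivation}, \eqref{eq:evaluation} and \eqref{eq:test},
  \begin{equation}
    \label{eq:factorial}
    n! \, |\{x_i,x_j\}(\eta)|^n \le C^n n^{R(d_i+d_j)n}.
  \end{equation}

  Suppose next that $\star$ is natural. Then Lemma~\ref{lem:natural},
  \eqref{eq:evaluation} and \eqref{eq:convergent} give
  \[
    n! \, |C_1(x_i,x_j)(\eta)|^n = |C_n(u^n,v^n)(\eta)|
    \le C \E^{Rn} \rho^{-n} p_{r'}(u^n) p_{r'}(v^n).
  \]
  The same holds with $i$ and $j$ exchanged, so \eqref{eq:test} again
  yields \eqref{eq:factorial}.

  In both cases we take $n$-th roots and use $n! \ge (n/\E)^n$. This
  gives
  \[
    |\{x_i,x_j\}(t\xi)| \le C n^{R(d_i+d_j)-1}
    \quad \text{for } |t| = n^R.
  \]
  If $R = 0$, we take $t = 1$ and $n \to \infty$ to get
  $\{x_i,x_j\}(\xi) = 0$. If $R > 0$, the Cauchy estimate in $t$ bounds
  the component of degree $a$ at $\xi$ by $C n^{R(d_i+d_j-a)-1}$. This
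  tends to zero when $a > d_i + d_j - 1/R$. Since $\xi$ was arbitrary,
  the theorem holds for the generators. The Leibniz rule gives the
  general case.
\end{proof}

\subsection{Smooth Functions}

\begin{proof}[Proof of Main Theorem~\ref{main:smooth}]
  If $f \star g$ converges at some $z \ne 0$, then the sequence
  $C_n(f,g)/n!$ is bounded. Suppose that the set of pairs with this
  property is not meagre, and let $p$ be a continuous seminorm. Then one
  of the closed sets
  \[
    \big\{ (f,g) \;\big|\; p(C_n(f,g)) \le N \, n! \text{ for all } n \big\},
    \qquad N \in \mathbb{N},
  \]
  has an interior point. By bilinearity the bound $4N \, n!$ holds on a
  neighbourhood of $(0,0)$. So every $p$ admits a continuous seminorm $q$
  with
  \begin{equation}
    \label{eq:uniformorder}
    p(C_n(f,g)) \le n! \, q(f) q(g) \quad \text{for all } n, f, g.
  \end{equation}

  Let $s$ be the least index for which $C_s$ is not symmetric. The
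  Leibniz rule for the $\star$-commutator shows that
  $H = C_s(y,\cdot) - C_s(\cdot,y)$ is a derivation for each $y$, and
  thus a complex vector field. Choose $y$, a point $\eta$ and a function
  $v$ with $v(\eta) = 0$ and $(Hv)(\eta) \ne 0$. The coefficient of
  $z^{sn}$ in \eqref{eq:ad} expresses $H^n f$ as a finite sum of terms
  $C_a(C_b(g,f),h)$, where $g$ and $h$ do not depend on $f$. Apply
  \eqref{eq:uniformorder} twice, starting from $p(f) = |f(\eta)|$. We get
  a single continuous seminorm $q'$ and constants $K_n$ with
  \[
    |(H^n f)(\eta)| \le K_n \, q'(f) \quad \text{for all } n \text{ and } f.
  \]
  The seminorm $q'$ is dominated by a $\mathscr{C}^l$-seminorm for some
  $l$. So the distributions $f \mapsto (H^nf)(\eta)$, which are supported
  at $\eta$, all have order at most $l$. Such a distribution annihilates
  $v^{l+1}$. For $n = l+1$ this contradicts \eqref{eq:derivation}.
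\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Smooth Varieties}

We use Kontsevich's quantization in the following form, see \cite{K03}
and \cite[Sect.~1.2 and Appendix]{K01}. Let $X$ be a smooth affine variety
with a Poisson structure $\pi$ and an algebraic connection $\nabla$ on
its tangent bundle. Then $\CC[X]$ has a star product with bracket $\pi$,
whose cochains $C_n$ are bidifferential operators given by
coordinate-independent differential polynomials in $\nabla$ and $\pi$,
homogeneous of degree $n$ in $\pi$.

\begin{theorem}
  \label{thm:criterion}
  Let $A$ be a smooth graded affine algebra with a Poisson bracket, and
  let $R > 0$. The following statements are equivalent.
  \begin{enumerate}
  \item The bracket comes from a regular convergent star product on
    $\hatA_R$.
  \item The bracket comes from a regular entire star product on
    $\hatA_R$.
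  \item One has $\{A_a, A_b\} \subseteq F_{a+b-k}$ for all $a, b$, where
    $k = \lceil 1/R \rceil$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The second statement implies the first, and the first implies the third
  by Main Theorem~\ref{main:converse}. Assume the third. Since $X$ is
  affine and $\CC^\times$ is reductive, we can choose $\nabla$ invariant
  under the grading action. All homogeneous components of $\pi$ have
  degree at most $-k$. So those of Kontsevich's $C_n$ have degree at most
  $-nk$. His star product is thus filtered of depth $k$, and
  Proposition~\ref{prop:entire} applies.
\end{proof}

The theorem applies with $R \ge 1$ to the dual of any algebraic Lie
algebroid over a smooth affine variety $Y$, graded by the degree along
the fibres. No integrability assumption is needed. The algebra $\hatA_1$
consists of the holomorphic functions of exponential type zero along the
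fibres, locally uniformly in $Y$. In particular it contains all of
$\Hol(Y)$. If $Y$ is a point, this is the finite-dimensional setting of
\cite{ESW}. The tangent algebroid gives an entire star product on $T^*Y$.

\subsection{Symplectic Singularities}

Let $A$ be a graded affine algebra with a Poisson bracket of degree $-k$.
A \emph{filtered quantization} of $A$ is a filtered algebra $\UU$ with
$[\UU_a,\UU_b] \subseteq \UU_{a+b-k}$ and an isomorphism
$\gr \UU \cong A$ of graded Poisson algebras. Choose a linear splitting
$\lie{q}\colon A \to \UU$ of the filtration with $\lie{q}(1) = 1$. For
$f \in A_a$ and $g \in A_b$ let $C_n(f,g)$ be the component of degree
$a+b-n$ of $\lie{q}^{-1}(\lie{q}(f)\lie{q}(g))$. This defines a filtered
star product of depth $k$. Its commutator starts with $z^k\{f,g\}$, and
at $z = 1$ it is the product of $\UU$. If $\UU$ has a compatible
$\mathbb{Z}/k$-grading which $\lie{q}$ respects, then only powers of
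$z^k$ occur, and $z^k$ can be taken as the deformation parameter. Main
Theorem~\ref{main:existence} now gives the following.

\begin{corollary}
  \label{cor:quantizations}
  For $R \ge 1/k$, every filtered quantization of $A$ is a dense
  subalgebra of the fibre at $z = 1$ of an entire star product on
  $\hatA_R$.
\end{corollary}

Every conical symplectic singularity has filtered quantizations, and
Losev \cite{Losev} has classified them. All of them are covered by the
corollary. For the quotient of a symplectic vector space by a finite
group they are the spherical symplectic reflection algebras of \cite{EG},
and we get convergence for $R \ge 1/2$. These algebras are
$\mathbb{Z}/2$-graded, so we may take $z^2$ as the parameter. Main
Theorem~\ref{main:converse} shows that the bound $1/2$ is then optimal
among regular star products.

\subsection{Coadjoint Orbits}

In \cite{ESW} a convergent star product is obtained on those orbits to
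which the Gutt star product is tangential. For the other orbits the
authors suggest looking for a convergent deformation of the restriction
map.

\begin{theorem}
  \label{thm:orbits}
  Let $\mathcal{O} \subseteq \lie{g}^*$ be a semisimple or a nilpotent
  coadjoint orbit of a connected complex semisimple group $G$. Let
  $A = \CC[\mathcal{O}]$, filtered as in the proof, and let $R \ge 1$.
  \begin{enumerate}
  \item The Kirillov--Kostant--Souriau bracket comes from an entire star
    product $*$ on $\hatA_R$.
  \item There are continuous homomorphisms
    $\iota_z\colon (\widehat{\Sym}_R(\lie{g}), \star_z) \to (\hatA_R, *_z)$
    from the completed Gutt algebra, entire in $z$, such that $\iota_0$
    is the restriction to $\mathcal{O}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We construct a filtered star product on $A$ with the given bracket, and
  a homomorphism $\phi$ from $(\Sym(\lie{g})[z], \star)$ to it which maps
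  $\lie{g}$ into $F_1[z]$ and is the restriction map at $z = 0$. The
  theorem then follows from Proposition~\ref{prop:entire} and
  Remark~\ref{rem:gutt}.

  Let $\mathcal{O}$ be nilpotent. Then $A$ is graded, and it defines a
  conical symplectic singularity with $k = 1$. So it has a filtered
  quantization $\UU$, see \cite{Losev}. The Lie algebra $\UU_1$ is a
  central extension of $A_1$ by $\CC$. By Whitehead's lemma the
  restriction $\lie{g} \to A_1$ lifts to a Lie algebra homomorphism
  $\lie{g} \to \UU_1$. The star product of the previous subsection is
  homogeneous. Inserting the powers of $z$ prescribed by the degree, and
  using the universal property of the enveloping algebra, we obtain
  $\phi$.

  Let $\mathcal{O} = G\lambda$ be semisimple. Choose a parabolic subgroup
  $P$ with Levi factor $G_\lambda$ and put $Y = G/P$. We use the standard
  sheaf $\mathscr{D}$ of twisted differential operators on $Y$ over
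  $\CC[z]$. It is the quantum Hamiltonian reduction by $P$, at the
  character $\lambda|_{\lie{p}}$, of the differential operators on $G$
  with commutators rescaled by $z$. Its order filtration satisfies
  $\gr \mathscr{D} = \Sym(TY)[z]$. The quotient
  $\mathscr{D}/z\mathscr{D}$ is the sheaf of functions on
  $G \times_P (\lambda + \lie{p}^\perp) \cong \mathcal{O}$.

  The momentum map $T^*Y \to \lie{g}^*$ is proper and generically finite
  onto its image, and $T^*Y$ has trivial canonical bundle. Hence
  $\CC[T^*Y]$ is finitely generated, and $H^1(Y, \Sym(TY)) = 0$ by the
  Grauert--Riemenschneider theorem. It follows that
  $\UU = \Gamma(Y,\mathscr{D})$ has $\gr \UU = \CC[T^*Y][z]$ and
  $\UU/z\UU = \CC[\mathcal{O}]$. Lemma~\ref{lem:splitting} gives the
  filtration and the star product, and the action of $\lie{g}$ gives
  $\phi$.
\end{proof}

After complexification this includes all coadjoint orbits of compact
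semisimple groups. The invariant products of \cite{Schmitt} on semisimple
orbits are defined on all holomorphic functions, but their poles
accumulate at $z = 0$, so the formal series is only an asymptotic
expansion. Here the algebra is smaller and the series itself converges.
We do not claim that $\iota_z$ is the particular deformed restriction map
of \cite{BBGW} mentioned in \cite{ESW}.

\section{Outlook and Open Questions}
\label{sec:outlook}

Main Theorem~\ref{main:smooth} holds for arbitrary continuous cochains.
We were not able to remove the additional hypothesis from Main
Theorem~\ref{main:converse}. The simplest open case is the following.

\begin{question}
  Does every convergent star product on $\Hol(\CC^2)$ have vanishing
  Poisson bracket?
\end{question}

A counterexample could be neither natural nor regular.

The equivalence $\Phi$ is algebraic and need not be given by differential
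operators. Accordingly, Main Theorem~\ref{main:existence} provides one
convergent member of each filtered equivalence class. It does not assert
convergence of every member. We have obtained invariant members on cones,
but not on semisimple orbits. For quadratic brackets, Main
Theorem~\ref{main:converse} shows that Kontsevich's star product
converges on no $\widehat{\Sym}_R(V)$. It does not decide his conjecture
\cite[Conj.~1]{K01}, which concerns only polynomials of degree two.

Finally, Proposition~\ref{prop:words} relies on an ordered finite set of
generators. The infinite-dimensional results of \cite{ESW} are therefore
not contained in ours. A common generalization would need a version of
the weight $W$ which does not use an ordering.

\begin{thebibliography}{99}\footnotesize

\bibitem{BS} S.~Barmeier, P.~Schmitt:
  \emph{Strict quantization of polynomial Poisson structures}.
  Commun. Math. Phys. \textbf{398} (2023). arXiv:2201.03249.

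\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz,
  D.~Sternheimer: \emph{Deformation theory and quantization}.
  Ann. Phys. \textbf{111} (1978).

\bibitem{BBGW} P.~Bieliavsky, M.~Bordemann, S.~Gutt, S.~Waldmann:
  \emph{Traces for star products on the dual of a Lie algebra}.
  Rev. Math. Phys. \textbf{15} (2003).

\bibitem{ESW} C.~Esposito, P.~Stapor, S.~Waldmann:
  \emph{Convergence of the Gutt star product}.
  J. Lie Theory \textbf{27} (2017).

\bibitem{EG} P.~Etingof, V.~Ginzburg:
  \emph{Symplectic reflection algebras, Calogero--Moser space, and
  deformed Harish-Chandra homomorphism}.
  Invent. Math. \textbf{147} (2002).

\bibitem{FL} R.~Fioresi, M.~A.~Lled\'o:
  \emph{On the deformation quantization of coadjoint orbits of semisimple
  groups}. Pacific J. Math. \textbf{198} (2001). arXiv:math/9906104.

\bibitem{Galligo} A.~Galligo:
  \emph{Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie
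  analytique locale}. Ann. Inst. Fourier \textbf{29} (1979).

\bibitem{GR} S.~Gutt, J.~Rawnsley:
  \emph{Natural star products on symplectic manifolds and quantum moment
  maps}. Lett. Math. Phys. \textbf{66} (2003).

\bibitem{HN} H.~Hauser, L.~Narv\'aez-Macarro:
  \emph{Continuous division of differential operators}.
  Ann. Inst. Fourier \textbf{51} (2001).

\bibitem{Heins} M.~Heins:
  \emph{Boundedness in strict deformation quantization}.
  arXiv:2609.16250.

\bibitem{HRW} M.~Heins, O.~Roth, S.~Waldmann:
  \emph{Convergent star products on cotangent bundles of Lie groups}.
  Math. Ann. \textbf{386} (2023).

\bibitem{Kleinecke} D.~C.~Kleinecke: \emph{On operator commutators}.
  Proc. Amer. Math. Soc. \textbf{8} (1957).

\bibitem{K01} M.~Kontsevich:
  \emph{Deformation quantization of algebraic varieties}.
  Lett. Math. Phys. \textbf{56} (2001). arXiv:math/0106006.

\bibitem{K03} M.~Kontsevich:
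  \emph{Deformation quantization of Poisson manifolds}.
  Lett. Math. Phys. \textbf{66} (2003).

\bibitem{Losev} I.~Losev:
  \emph{Deformations of symplectic singularities and orbit method for
  semisimple Lie algebras}. Selecta Math. \textbf{28} (2022).
  arXiv:1605.00592.

\bibitem{OMMY} H.~Omori, Y.~Maeda, N.~Miyazaki, A.~Yoshioka:
  \emph{Deformation quantization of Fr\'echet--Poisson algebras:
  convergence of the Moyal product}. In: Conf\'erence Mosh\'e Flato 1999,
  Vol.~II, Kluwer, 2000, 233--245.

\bibitem{PS} M.~J.~Pflaum, M.~Schottenloher:
  \emph{Holomorphic deformation of Hopf algebras and applications to
  quantum groups}. J. Geom. Phys. \textbf{28} (1998).

\bibitem{Pirkovskii} A.~Yu.~Pirkovskii:
  \emph{Nonformal deformations of the algebras of holomorphic functions
  on the polydisk and on the ball in $\CC^n$}. arXiv:2503.10640.

\bibitem{Schmitt} P.~Schmitt:
  \emph{Strict quantization of coadjoint orbits}.
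  J. Noncommut. Geom. \textbf{15} (2021). arXiv:1907.03185.

\bibitem{W14} S.~Waldmann: \emph{A nuclear Weyl algebra}.
  J. Geom. Phys. \textbf{81} (2014).

\bibitem{W19} S.~Waldmann:
  \emph{Convergence of star products: from examples to a general
  framework}. EMS Surv. Math. Sci. \textbf{6} (2019). arXiv:1901.11327.

\end{thebibliography}

\end{document}
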